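\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title[Separable rational connectedness and covariant tensors]
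{Separable rational connectedness and covariant tensors in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that a smooth quasi-projective variety in characteristic $p$ is separably rationally connected if and only if it is freely rationally connected and no positive tensor power of its cotangent bundle has a nonzero section. This extends a criterion of Starr and Tian from projective varieties with cyclic Picard group to quasi-projective varieties with any Picard group. For every odd $p$, a smooth projective example shows that the tensor powers cannot be replaced by exterior powers.
\end{abstract}

\maketitle

The aim of this note is to free the criterion for separable rational connectedness of Starr and Tian \cite[Theorem 3]{ST} from its hypothesis on the Picard group.

We begin by fixing the terminology. Varieties are quasi-projective over an algebraically closed field $k$ of characteristic $p>0$. An open subset is \emph{big} if its complement has codimension at least two, and $F$ denotes the absolute Frobenius.

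\begin{defn}
Let $X$ be a smooth variety of positive dimension. A nonconstant morphism $h:\PP^1\to X$ is a \textbf{free curve} (resp.\ a \textbf{very free curve}) if $h^*T_X$ is globally generated (resp.\ ample). Its \textbf{class} is the homomorphism
$$
[h]:\Pic(X)\to\ZZ,\qquad L\mapsto \deg h^*L .
$$
A \textbf{family} of free curves is an irreducible open subset $M\subset\Hom(\PP^1,X)$ consisting of free curves. Its members all have the same class.

The variety $X$ is \emph{separably uniruled} (resp.\ \emph{separably rationally connected}) if it contains a free (resp.\ very free) curve. It is \emph{freely rationally connected} \cite[Definition 1.2]{Shen} if for some family $M$ of free curves the map $M\to X\times X$, $h\mapsto(h(0),h(\infty))$, is dominant.
\end{defn}

Separable rational connectedness implies free rational connectedness. The converse fails for some of Koll\'ar's inseparable cyclic covers (\cite{Kollar95}, \cite[V.5.19]{Kollar96}), because these carry a differential form.

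\begin{ques}\label{ques}
If a freely rationally connected variety has no very free curve, is this always explained by a global covariant tensor?
\end{ques}

Shen \cite{Shen} showed that a freely rationally connected variety has a finite purely inseparable morphism to a variety with a very free curve in its smooth locus. Tian \cite{Tian} used Shen's foliation to produce very free curves when the tangent bundle is semistable. Starr and Tian answered Question \ref{ques} for projective $X$ with $\Pic(X)\cong\ZZ$, and more generally when free curves span $N_1(X)_\QQ$ \cite[Theorems 3 and 12]{ST}. Both works need such a hypothesis in order to identify a line bundle from its degrees on free curves. More recently, Jovinelly, Lehmann and Riedl \cite{JLR} proved that the smooth locus of a projective globally $F$-regular variety has no covariant tensors exactly when it contains a very free curve of some genus. They expect that the genus can be taken to be zero.

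Our main result answers Question \ref{ques} in general.

\begin{thm}\label{thm:main}
Let $X$ be a smooth, freely rationally connected variety. The following are equivalent.
\begin{enumerate}
\item $X$ is separably rationally connected.
\item $H^0(X,\Omega_X^{\otimes m})=0$ for every $m\geq1$.
\item $H^0(X,\det\mcN_1\otimes\dots\otimes\det\mcN_t)=0$ for every $t\geq 1$ and all nonzero coherent subsheaves $\mcN_1,\dots,\mcN_t$ of $\Omega_X$, not necessarily distinct.
\end{enumerate}
\end{thm}

\begin{rem}
Free rational connectedness is necessary for (1), so Theorem \ref{thm:main} characterizes the separably rationally connected varieties among all smooth varieties. It also contains \cite[Theorem 3]{ST}. Indeed, let $X$ be projective and separably uniruled with $\Pic(X)\cong\ZZ$. Then $X$ is freely rationally connected (\cite[Theorem 5]{Tian}, \cite[Remark 4]{ST}). Each $\det\mcN_i$ has degree $\leq0$ on a general free curve, so the product in (3) has a nonzero section only if every factor is trivial. Thus (3) holds as soon as $H^0(X,\Omega^q_X)=0$ for all $q\geq1$. For a general Picard group this last condition is not sufficient, as Theorem \ref{thm:example} will show.
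\end{rem}

The proof has three steps. We first pass to a purely inseparable cover $Y$ of $X$ on which suitable free curves become very free. This is Shen's construction, carried out with control of the curves. Next we show that $Y$ has enough very free curves to detect effectivity of the relevant line bundles, by applying a theorem of J.~Xu and Z.~Xu \cite{XX} to torus torsors. The images of these curves in $X$ need not be free. Finally we glue them until $T_X$ becomes ample.

We use the following standard facts about a smooth variety $Y$.

\begin{itemize}
\item[(a)] A family $M$ of free curves is smooth, and so is the evaluation $M\to Y$ at any point of $\PP^1$. A general member lies in any given big open subset. Evaluation at two distinct points is smooth at a very free curve. See \cite[II.3]{Kollar96}.

\item[(b)] Two free curves $h_1,h_2$ with a common point can be glued and smoothed to a free curve $h$ of class $[h_1]+[h_2]$ \cite[II.7]{Kollar96}. Write $\mu$ for the least degree of a summand of a bundle on $\PP^1$. For a vector bundle $\mcE$ on $Y$ and a general fiber $h$ of a smoothing,
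$$
\mu(h^*\mcE)\geq\mu(h_1^*\mcE)+\mu(h_2^*\mcE).
$$
To see this, twist by a line bundle of bidegree $(-\mu(h_1^*\mcE)-1,-\mu(h_2^*\mcE))$ and use semicontinuity of $H^1$. In particular the classes of very free curves, which we call \emph{very free classes}, are closed under addition.

\item[(c)] Suppose that $h^*\mcE$ has constant splitting type $a_1\geq\dots\geq a_e$ for $h\in M$, and that $a_j>a_{j+1}$. Let $P_h\subset h^*\mcE$ be the sum of the first $j$ summands. Suppose that for general $y\in Y$ the subspace $P_h|_t\subset\mcE|_y$ is the same for all $(t,h)$ with $h(t)=y$. Then over a big open subset there is a subbundle $\mcF\subset\mcE$ with $h^*\mcF=P_h$ for general $h\in M$. Indeed, $\PP^1\times M\to Y$ is smooth, so its fiber square is reduced and the $P_h$ descend to a dense open subset of $Y$. Now saturate and use (a); compare \cite[Proposition 2.5]{Shen}.
\end{itemize}

By a \emph{foliation} we mean a subbundle of the tangent bundle that is closed under Lie brackets and $p$-th powers. The next lemma is a variant of \cite[Section 2]{Shen}.

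\begin{lem}\label{lem:foliation}
Let $\mcS$ be a nonempty open set of free curves in a smooth variety $Y$, whose classes are proportional. Assume that $\mcS$ contains a general smoothing of any two of its members that meet, and contains no very free curve. Then there is a foliation $\mcD\subsetneq T_{Y^\circ}$ on a big open subset $Y^\circ$ with the following properties.
\begin{enumerate}
\item For some family $M\subset\mcS$ of curves in $Y^\circ$, the bundle $h^*\mcD$ is ample for all $h\in M$.
\item If $h$ is any free curve in $Y^\circ$ whose class is proportional to those of $\mcS$, then $h^*(T_{Y^\circ}/\mcD)$ is trivial and $h^*\mcD$ is globally generated.
\end{enumerate}
\end{lem}

\begin{proof}
For a free curve $h$, the sum $P_h$ of the positive summands of $h^*T_Y$ has corank $h^0(h^*\Omega_Y)$. Choose a family $M\subset\mcS$ of constant splitting type on which this corank takes its least value $q$. By assumption $q>0$.

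Suppose that two members of $M$ through a point $y$ give different subspaces of $T_Y|_y$. The sections of $\Omega_Y$ on the glued curve are the covectors at $y$ that kill both subspaces, so they form a space of dimension less than $q$. By semicontinuity, a smoothing contradicts the minimality of $q$. Hence (c) gives a subbundle $\mcD$ with $h^*\mcD=P_h$ for general $h\in M$. The bracket $\Lambda^2\mcD\to T_{Y^\circ}/\mcD$, and then the $p$-th power map $F^*\mcD\to T_{Y^\circ}/\mcD$, vanish because on these curves the source is ample and the target is trivial.

For $h$ as in (2), the bundle $h^*(T_{Y^\circ}/\mcD)$ is globally generated of degree zero, hence trivial. It is therefore a direct summand of $h^*T_Y$, and so is $h^*\mcD$.
\end{proof}

\begin{prop}\label{prop:cover}
Assume that $k$ is uncountable. Let $X$ be smooth and freely rationally connected, but not separably rationally connected. After replacing $X$ by a big open subset, there are a subbundle $\mcD\subsetneq T_X$, a finite, surjective, purely inseparable morphism $\pi:Y\to X$ with $Y$ smooth, and a very free curve $h_0$ in $Y$ on which $\pi^*\mcD$ is ample and $\pi^*(T_X/\mcD)$ is trivial.
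\end{prop}

\begin{proof}
We recall the cover attached to a foliation $\mcD'$ of corank $q$ on a smooth variety $V$. Let $\sigma:V'\to V$ be obtained by adjoining the $p$-th roots of all local functions killed by $\mcD'$. Then $V'$ is smooth, $\sigma$ is finite and purely inseparable of degree $p^q$, and there is an exact sequence
\begin{equation}\label{eq:ekedahl}
0\to\mcG\to T_{V'}\to\sigma^*\mcD'\to0,\qquad F^*\mcG\cong\sigma^*(T_V/\mcD').
\end{equation}
See \cite{Ekedahl} or \cite[Proposition 3.1]{Shen}; here $V'$ is a Frobenius twist of the quotient $V/\mcD'$. A morphism from a smooth variety to $V$ whose differential lands in $\mcD'$ lifts to $V'$, because a function with zero differential is a $p$-th power. In particular, let $h$ be a free curve in $V$ with $h^*(T_V/\mcD')$ trivial. It lifts to $V'$ since $T_{\PP^1}$ is ample, and the lift is free by \eqref{eq:ekedahl}.

Let $M$ be a family of free curves that dominates $X\times X$. Apply Lemma \ref{lem:foliation} to all free curves whose class is proportional to that of $M$. This gives $\mcD$ on a big open subset $X_0$. Call such a curve \emph{good} if it lies in $X_0$ and $\mcD$ is ample on it. The bundle $T_X/\mcD$ is trivial on good curves.

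Put $Y_0=X_0$. Suppose that we have a smooth, finite, purely inseparable cover $Y_i$ of a big open subset $X_i\subset X_0$, and that the set $\mcS_i$ of free curves in $Y_i$ with good image is nonempty. If $\mcS_i$ contains a very free curve, we are done. Otherwise Lemma \ref{lem:foliation} applies to $\mcS_i$, by (b) and because $\Pic(X_i)_\QQ\to\Pic(Y_i)_\QQ$ is an isomorphism. It gives a foliation $\mcD_i$ on a big open subset $Y_i^\circ$. Let $X_{i+1}$ be the image of $Y_i^\circ$, and let $Y_{i+1}\to Y_i^\circ$ be the cover attached to $\mcD_i$. It has degree at least $p$, and $\mcS_{i+1}$ is nonempty by the first paragraph.

Suppose that this never stops. Choose $h\in M$ lying in every $X_i$ and such that $M\to X\times X$ is flat at $h$. Let $T$ be the connected component through $h$ of the smooth scheme of members of $M$ sending $0$ to $h(0)$. The evaluation $u:\PP^1\times T\to X$ is dominant. Let $T_i\subset T$ be the dense open set of curves lying in $X_i$.

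We claim that $u$ lifts to a morphism $u_i:\PP^1\times T_i\to Y_i$ parametrizing free curves. Given $u_i$, the bundle $T_{Y_i^\circ}/\mcD_i$ is trivial on each curve of $T_{i+1}$, by Lemma \ref{lem:foliation}(2). Since $Y_i\to X_i$ is bijective, $u_i$ contracts $\{0\}\times T_i$. A tangent vector to $T_{i+1}$ thus gives a section of a trivial bundle on $\PP^1$ vanishing at $0$, which must be zero. The curves themselves are also tangent to $\mcD_i$. So the differential of $u_i$ lands in $\mcD_i$, and $u_{i+1}$ exists.

Hence all the fields $k(Y_i)$ embed over $k(X)$ in the finitely generated field $k(\PP^1\times T)$. This is impossible, since their degrees over $k(X)$ are unbounded.
\end{proof}

The second step rests on the following theorem, valid in every characteristic.

\begin{thm}[J.~Xu and Z.~Xu, {\cite[Theorem 1.1]{XX}}]\label{thm:XX}
If a smooth quasi-projective variety $V$ contains a very free curve, then every finite set of closed points of $V$ lies on a very free curve in $V$.
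\end{thm}

\begin{prop}\label{prop:effective}
Let $\beta$ be a very free class on a smooth variety $Y$. There are finitely many very free classes $\gamma_1,\dots,\gamma_s$ with the following property. If $L\in\Pic(Y)$ satisfies $\beta(L)=0$ and $\gamma_j(L)\geq0$ for all $j$, then a positive power of $L$ has a nonzero section.
\end{prop}

\begin{proof}
Let $M$ be a family of very free curves of class $\beta$. If a member meets a prime divisor $E$, we can deform it out of $E$ while keeping one point on $E$, so $\beta(E)>0$. The members of $M$ sweep out an open set. Hence only finitely many prime divisors $E_1,\dots,E_c$ have $\beta(E_j)=0$, and all members of $M$ lie in $U=Y\setminus\bigcup_jE_j$.

Let $\Lambda\subset\Pic(U)$ be the kernel of $\beta$. We show that $\Lambda$ is finitely generated modulo torsion. As above, there is a dominant morphism $u:\PP^1\times T\to U$, with $T\subset M$ a smooth variety, that contracts $\{0\}\times T$. For $L\in\Lambda$, the bundle $u^*L$ is pulled back from $T$ and is trivial on $\{0\}\times T$, so it is trivial. Choose a locally closed subvariety of $\PP^1\times T$ that is finite and flat, of degree $d$ say, over a dense open subset $U_0\subset U$. Taking norms shows that $L^d|_{U_0}$ is trivial. So $d\Lambda$ lies in the subgroup generated by the divisorial components of $U\setminus U_0$, which proves the assertion.

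Choose $L_1,\dots,L_r\in\Lambda$ forming a basis modulo torsion. Write $L^\times$ for the complement of the zero section in $L$, and put
$$
P_0=U,\qquad P_i=L_1^\times\times_U\dots\times_UL_i^\times .
$$
Then $\Pic(P_i)=\Pic(U)/\langle L_1,\dots,L_i\rangle$. Note that $L_{i+1}$ is not a $p$-th power in $\Pic(P_i)$, since a root would come from $\Lambda$.

We claim that each $P_i$ contains a very free curve whose class on $U$ is a positive multiple of $\beta$. Assume this for $P_i$. Let $\mcS$ be the set of curves in $P_{i+1}$ lying over such curves in $P_i$. It is nonempty because $\beta(L_{i+1})=0$. On a member of $\mcS$, the tangent bundle of $P_{i+1}$ is an extension of an ample bundle by the trivial line bundle $T_{P_{i+1}/P_i}$. In particular the members are free.

If none of them is very free, Lemma \ref{lem:foliation} gives a foliation $\mcD'$ and a family $M'\subset\mcS$. On a member of $M'$, the map $T_{P_{i+1}/P_i}\to T_{P_{i+1}}/\mcD'$ is a map of trivial bundles whose cokernel is a quotient of an ample bundle. Its target is nonzero, so it is an isomorphism. Extend $\mcD'$ to a saturated subsheaf of $T_{P_{i+1}}$. The connected group $\GG_m^{i+1}$ preserves the closure of $M'$, and therefore preserves $\mcD'$. So the locus where $\mcD'$ is not a subbundle complementary to $T_{P_{i+1}/P_i}$ is the preimage of a closed subset of $U$. This subset is missed by a curve whose class is a positive multiple of $\beta$. By the definition of $U$, it contains no divisor.

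Thus $\mcD'$ is the horizontal distribution of a connection on $L_{i+1}$ over a big open subset of $P_i$. The curvature and the $p$-curvature vanish because $\mcD'$ is a foliation. By Cartier descent \cite[Theorem 5.1]{Katz}, the bundle $L_{i+1}$ is a Frobenius pullback there, hence a $p$-th power in $\Pic(P_i)$. This contradiction proves the claim.

For each $i$ and each sign, $P_r$ is the complement of the zero section in the total space of $L_i^{\pm1}$ over the fiber product of the $L_j^\times$ with $j\neq i$. By Theorem \ref{thm:XX}, this total space contains a very free curve that meets the zero section without lying in it. Its image in $U$ is very free, has positive degree on $L_i^{\pm1}$, and has degree zero on $L_j$ for $j\neq i$. Similarly, Theorem \ref{thm:XX} applied to $Y\setminus\bigcup_{i\neq j}E_i$ gives a very free curve of positive degree on $E_j$ and of degree zero on the other $E_i$.

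Let the $\gamma_j$ be $\beta$ and the classes of these $2r+c$ curves, and let $L$ be as in the statement. The first $2r$ curves show that $L|_U$ is torsion. So a positive power of $L$ is isomorphic to $\OO_Y(\sum a_jE_j)$, and the last $c$ curves show that every $a_j\geq0$.
\end{proof}

For the third step we need better control of splitting types than semicontinuity on a nodal curve provides. We get it by inserting a highly ramified bridge between the two curves. The device of deforming from a thickened exceptional curve attached to a ramified cover is borrowed from \cite[Section 3]{XX}. For $\mcV=\bigoplus\OO(a_i)$ on $\PP^1$, put $\|\mcV\|^2=\sum a_i^2$. This does not increase under generization, since the splitting type of a general member of a deformation is majorized by that of the special member.

\begin{lem}\label{lem:glue}
Let $\mcE$ be a vector bundle on a smooth variety $Y$. Let $h_0,h_1,h_2$ be very free curves sending $0$ to the same point $y$, with $h_0^*\mcE$ trivial. Suppose that
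$$
h_1^*\mcE=\bigoplus_i\OO(a_i),\qquad h_2^*\mcE=\bigoplus_i\OO(b_i)
$$
are splittings whose $i$-th summands give the same line in $\mcE|_y$ for every $i$. Then there is a very free curve $h$ of class $[h_1]+[h_2]+m[h_0]$, for some $m\geq0$, with
$$
\|h^*\mcE\|^2\leq\sum_i(a_i+b_i)^2 .
$$
\end{lem}

\begin{proof}
Let $R=k[[\epsilon]]$, and let $S$ be the blow-up of $\PP^1_R$ at two closed points $z_1,z_2$. Its closed fiber is $S_0=J_1+B+J_2$, where $J_1,J_2$ are the exceptional curves and $B\cong\PP^1$. If $t_j$ is a coordinate on $\PP^1$ vanishing at $z_j$, then $\epsilon/t_j$ defines a morphism $\phi_j$ from a neighborhood of $J_j$ to $\PP^1$. It is an isomorphism on $J_j$ and sends $B$ to $0$.

Fix an integer $N>2\max_i(|a_i|,|b_i|)$ and a morphism $\nu:B\to\PP^1$ with $\nu^*(0)=Nz_1+Nz_2$. The maps $h_j\circ\phi_j$ on $NJ_j$ and $h_0\circ\nu$ on $B$ are both constant, equal to $y$, on the scheme $NJ_j\cap B=Nz_j$. So they glue to a morphism $\Phi:Z\to Y$, where $Z=NJ_1+B+NJ_2$.

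The obstruction to extending $\Phi$ from $Z+iS_0$ to $Z+(i+1)S_0$ lies in
$$
H^1(S_0,\Phi^*T_Y\otimes\OO_{S_0}(-Z)).
$$
The bundle $\OO(-Z)$ has degree $N-1$ on $J_j$ and degree $2-2N$ on $B$, while $\mu(\nu^*h_0^*T_Y)\geq2N$. So the twisted bundle is globally generated on each component of $S_0$, and this group vanishes. By Grothendieck's existence theorem, $\Phi$ extends to a morphism $S\to Y$. Its generic fiber is very free, of class $[h_1]+[h_2]+2N[h_0]$.

The restriction of $\Phi^*\mcE$ to $S\setminus(J_1\cup J_2)=\PP^1_R\setminus\{z_1,z_2\}$ extends uniquely to a vector bundle $\mcV$ on the regular surface $\PP^1_R$. The trivialization $h_0^*\mcE=\mcE|_y\otimes\OO$ and the given lines in $\mcE|_y$ split $\mcV|_B$ away from $z_1,z_2$. We claim that with respect to this splitting
\begin{equation}\label{eq:hecke}
\mcV|_B=\bigoplus_i\OO_B(a_iz_1+b_iz_2).
\end{equation}
Both sides have the same degree, so it is enough to show that the left side is contained in the right side. By symmetry we work near $z_1$.

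A local section $\sigma$ of $\mcV$ at $z_1$ is a section of $\Phi^*\mcE(lJ_1)$ near $J_1$ for some $l$. On $J_1$ this bundle has summands of degrees $a_i-l$. If these are all negative, then $\sigma$ vanishes on $J_1$ and we can lower $l$. So we may take $l=\max_i a_i$. On $NJ_1$ the bundle $\Phi^*\mcE(lJ_1)$ is the sum of the line bundles $\phi_1^*\OO(a_i)\otimes\OO(lJ_1)$. After twisting by $-jJ_1$, the $i$-th of these still has negative degree on $J_1$ as long as $j<l-a_i$. Since $l-a_i<N$, the $i$-th component of $\sigma$ vanishes on $(l-a_i)J_1$. On $Nz_1$ the splittings coming from $NJ_1$ and from $B$ agree, as both are the constant splitting of $\mcE|_y\otimes\OO_{Nz_1}$. Hence the $i$-th component of $t_1^l\sigma|_B$ vanishes to order at least $l-a_i$ at $z_1$. This proves \eqref{eq:hecke}.

The generic fiber of $\Phi$ therefore satisfies the required inequality. So does a general $k$-point of the closure of the point that it defines in $\Hom(\PP^1,Y)$.
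\end{proof}

\begin{prop}\label{prop:balance}
Let $\mcE$ be a vector bundle of rank $e\geq1$ on a smooth variety $Y$, trivial on some very free curve of class $\beta$. Let $\gamma$ be a very free class. Then there are integers $l\geq1$ and $m\geq0$, a family $M$ of very free curves of class $l\gamma+m\beta$, and a subbundle $\mcF\subsetneq\mcE$ over a big open subset, possibly zero, such that for general $h\in M$:
\begin{enumerate}
\item every summand of $h^*\mathcal{H}om(\mcF,\mcE/\mcF)$ has negative degree;
\item the degrees of the summands of $h^*(\mcE/\mcF)$ differ by less than $l/e$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda$ be the infimum of $\|h^*\mcE\|^2/l^2$ over all $l\geq1$, $m\geq0$ and all very free curves $h$ of class $l\gamma+m\beta$. Put $\delta=1/e^2$. Choose $l$, $m$ and a family $M$ of such curves on which $\mcE$ has constant splitting type $a_1\geq\dots\geq a_e$, with
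$$
\sum a_i^2<l^2(\lambda+\delta^2/4).
$$
Let $j$ be the largest index with $a_j-a_{j+1}\geq\delta l$. If there is none, take $\mcF=0$.

Otherwise, let $y$ be a general point. It lies on a very free curve of class $\beta$ on which $\mcE$ is trivial. Take two members $h_1,h_2$ of $M$ through $y$, and reparametrize all three curves so that the chosen preimages of $y$ are $0$. The Harder--Narasimhan filtrations of $h_1^*\mcE$ and $h_2^*\mcE$ give two flags in $\mcE|_y$. Choose a basis adapted to both. For each of the two bundles, a basis vector of level $a$ extends to a map from $\OO(a)$, and the sum of these maps is an isomorphism by comparison of degrees. So we have splittings as in Lemma \ref{lem:glue}, with $(b_i)$ a permutation of $(a_i)$.

That lemma and the definition of $\lambda$ give $\sum(a_i+b_i)^2\geq4l^2\lambda$. Therefore
$$
\sum(a_i-b_i)^2=4\sum a_i^2-\sum(a_i+b_i)^2<\delta^2l^2 .
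$$
For $i\leq j$ we get $b_i>a_j-\delta l\geq a_{j+1}$. So the two flags have the same $j$-dimensional member, and (c) gives a subbundle $\mcF$ of rank $j$. It satisfies (1) because $a_j>a_{j+1}$, and (2) because all later gaps are less than $l/e^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A section of $\Omega_X^{\otimes m}$ vanishes on every very free curve, so (1) implies (2). If $\mcN\subset\Omega_X$ has rank $q$, then $\det\mcN$ embeds in $\Omega^q_X$, which embeds in $\Omega_X^{\otimes q}$ by antisymmetrization. So (2) implies (3).

Now assume that (1) fails. We show that (3) fails. We may enlarge $k$ so that it is uncountable, because a very free curve or a violation of (3) over a larger field can be spread out and specialized. We may also replace $X$ by a big open subset. So let $\mcD$, $\pi:Y\to X$ and $h_0$ be as in Proposition \ref{prop:cover}. Put $\mcQ=T_X/\mcD$ and $\beta=[h_0]$. For a class $\gamma$ on $Y$ and $L\in\Pic(X)$, write $\gamma(L)$ for $\gamma(\pi^*L)$. Suppose, for a contradiction, that (3) holds.

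Let $\mcL$ be the set of determinants of nonzero coherent subsheaves of $\Omega_X$. We first find a very free class $\gamma$ on $Y$ such that
\begin{equation}\label{eq:negative}
\gamma(L)\leq-1\quad\text{for all }L\in\mcL .
\end{equation}
Every very free class is bounded above on $\mcL$, as one sees by restricting $L\subset\Omega_X^q$ to a general member of a family of that class. In the same way $\beta\leq0$ on $\mcL$, because $\pi\circ h_0$ is free. Let $\mcL_0\subset\mcL$ be the subset on which $\beta$ vanishes. If it is empty, take $\gamma=\beta$.

Otherwise let $\gamma_1,\dots,\gamma_s$ be as in Proposition \ref{prop:effective}, and put $v(L)=(\gamma_j(L))_j\in\ZZ^s$. The coordinates of these vectors are bounded above. By Dickson's lemma there are $L_1,\dots,L_t\in\mcL_0$ such that every $L\in\mcL_0$ has $v(L)\leq v(L_i)$ coordinatewise for some $i$. By linear programming duality over $\QQ$, one of the following holds.
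\begin{itemize}
\item There are integers $m_i\geq0$, not all zero, with $\sum_i m_iv(L_i)\geq0$.
\item There are integers $c_j\geq0$ with $\sum_jc_j\gamma_j(L_i)<0$ for all $i$.
\end{itemize}
In the first case a positive power of $\pi^*\bigotimes L_i^{m_i}$ has a nonzero section, by Proposition \ref{prop:effective}. A $p$-power of this section is defined on $X$, which violates (3). So the second case holds, and $\gamma=\sum c_j\gamma_j+N\beta$ satisfies \eqref{eq:negative} for $N\gg0$.

Apply Proposition \ref{prop:balance} to $\mcE=\pi^*\mcQ$ and $\gamma$, obtaining $l$, $M$ and $\mcF$. By \eqref{eq:negative} and since $\beta\leq0$ on $\mcL$, we have the following.
\begin{itemize}
\item[$(*)$] Every nonzero torsion-free quotient of $T_X$ over a big open subset has degree at least $l$ on $\pi\circ h$, for general $h\in M$.
\end{itemize}

Next we descend $\mcF$ to $X$, by an argument going back to Mehta and Ramanathan \cite{MR}. We work over big open subsets throughout. For large $j$ there is a subbundle $\mcF_j\subset F^{j*}\mcQ$ with $\pi^*\mcF_j=F^{j*}\mcF$, because $F^j:Y\to Y$ factors through $\pi$. Take the least such $j\geq0$, and suppose that $j\geq1$. The canonical connection on $F^{j*}\mcQ$ gives a second fundamental form
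$$
T_X\to\mathcal{H}om(\mcF_j,F^{j*}\mcQ/\mcF_j).
$$
By Proposition \ref{prop:balance}(1), all summands of the target have negative degree on a general $\pi\circ h$. By $(*)$ the image is zero. So $\mcF_j$ is the Frobenius pullback of a subbundle of $F^{(j-1)*}\mcQ$ by Cartier descent, against the minimality of $j$. Hence $j=0$.

Thus $\mcE/\mcF$ is the pullback of a quotient of $T_X$. By $(*)$, some summand of $h^*(\mcE/\mcF)$ has degree at least $l/e$, where $e$ is the rank of $\mcE$. By parts (2) and (1) of Proposition \ref{prop:balance}, the bundle $h^*\pi^*\mcQ$ is ample.

Finally, glue a general $h\in M$ to a cover of large degree of a general deformation of $h_0$, and smooth. By (b), both $\pi^*\mcQ$ and $\pi^*\mcD$ are ample on the resulting curve. Its image in $X$ is very free, which is the desired contradiction.
\end{proof}

Here are two consequences. The first applies to singular varieties such as Koll\'ar's covers. It also confirms the expectation of \cite{JLR} mentioned above whenever the smooth locus is freely rationally connected, and needs no assumption on Frobenius splittings.

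\begin{cor}
Let $X$ be a normal variety whose smooth locus is freely rationally connected. Then the smooth locus contains a very free curve if and only if $H^0(X,(\Omega_X^{\otimes m})^{**})=0$ for all $m\geq1$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to the smooth locus, which is a big open subset.
\end{proof}

The second weakens the hypothesis that free curves span $N_1(X)_\QQ$ in Tian's criterion \cite[Theorem 14]{Tian} to free rational connectedness.

\begin{cor}
Let $X$ be a smooth, projective, freely rationally connected variety. If $T_X$ is semistable of positive slope with respect to some ample divisor, then $X$ is separably rationally connected.
\end{cor}

\begin{proof}
Every nonzero subsheaf of $\Omega_X$ has negative degree, so condition (3) of Theorem \ref{thm:main} holds.
\end{proof}

We end by showing that tensor powers are really needed in Theorem \ref{thm:main}, even for projective varieties. The example is a quotient of one of Koll\'ar's covers by an involution that changes the sign of his differential form.

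\begin{thm}\label{thm:example}
For every odd $p$ there is a smooth, projective, freely rationally connected variety $X$ of dimension $2p-1$ that is not separably rationally connected, although $H^0(X,\Omega_X^q)=0$ for all $q\geq1$.
\end{thm}

\begin{proof}
Put $n=2p-1\geq5$. Let $g$ be the linear involution of $k^{n+1}$ that exchanges $x_0$ with $x_2$ and $x_1$ with $x_3$, sends $x_4$ to $-x_4$, and fixes the other coordinates. Then $\det g=-1$. The fixed locus of $g$ in $\PP^n$ consists of two linear spaces, each of codimension at least $3$. Let $s$ be a general $g$-invariant form of degree $2p$. The zeros of $ds\in H^0(\Omega_{\PP^n}(2p))$ are called critical points.

\emph{The construction.} Forms of degree $2p\geq5$ have arbitrary $2$-jets at any two points. So invariant forms realize every $2$-jet at a point that is not fixed, and having a degenerate critical point there has codimension $n+1$. At a point of a fixed component of dimension $c$ they realize every invariant $2$-jet, and the corresponding codimension is $c+1$. Hence the critical points of $s$ are nondegenerate, and finite in number.

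Let $f:W\to\PP^n$ be the cover $z^p=s$ in the total space of $\OO(2)$, and let $g$ act on $W$ fixing $z$. Let $P^\circ\subset\PP^n$ be the complement of the critical points. Then $W^\circ=f^{-1}(P^\circ)$ is smooth, and over a critical point $W$ is formally $z^p=y_1^2+\dots+y_n^2$. Blowing up such a point lowers the exponent of $z$ by two, so repeated blow-ups of the singular points give an equivariant resolution. Blow up the fixed locus of $g$ on this resolution, and call the result $\widetilde W$. The fixed locus on $\widetilde W$ is a smooth divisor. So the quotient $\rho:\widetilde W\to X=\widetilde W/\langle g\rangle$ is smooth and projective.

\emph{Free curves.} Let $\mcG$ be the kernel of $ds:T_{P^\circ}\to\OO(2p)$. It has rank $n-1$ and trivial determinant, and there is an exact sequence
\begin{equation}\label{eq:kollar}
0\to f^*\OO(2)\to T_{W^\circ}\to f^*\mcG\to0 .
\end{equation}
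On a general line $\ell\subset\PP^n$, the $n+1$ partial derivatives of $s$ form a basis of $H^0(\OO_\ell(n))$. This condition is open, and it holds for $\ell=\{x_2=\dots=x_n=0\}$ and $s=s_0+g^*s_0$, where
$$
s_0=x_0^nx_1+\sum_{i=2}^nx_0^{n-i}x_1^ix_i .
$$
By the Euler sequence it says that $H^0(\mcG|_\ell(-1))=0$, so $\mcG|_\ell$ is trivial. After composition with $t\mapsto t^p$, a parametrization of $\ell$ lifts to $W^\circ$, and the lift is free by \eqref{eq:kollar}. A general line avoids the critical and fixed points, and away from these $W\dashrightarrow X$ is \'etale. Hence $X$ is freely rationally connected.

\emph{Differential forms.} A nonzero $q$-form on $X$ gives a nonzero invariant $q$-form on $W^\circ$. The quotient of $\Omega^q_{W^\circ}$ by $f^*\Lambda^q\mcG^*$ is negative on the curves above, and $f_*\OO_W=\bigoplus_{j=0}^{p-1}\OO(-2j)$. Since $\mcG$ is trivial on a general line, we get
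$$
H^0(W^\circ,\Omega^q)=H^0(W^\circ,f^*\Lambda^q\mcG^*)=H^0(P^\circ,\Lambda^q\mcG^*).
$$
On $P^\circ$, the Koszul complex of $ds$ resolves $\Lambda^q\mcG^*$ by the bundles $\Omega^{q-i}(-2pi)$ with $0\leq i\leq q$. For $1\leq q\leq n-2$, Bott's formula gives
$$
H^i(P^\circ,\Omega^{q-i}(-2pi))=H^i(\PP^n,\Omega^{q-i}(-2pi))=0,
$$
so there are no $q$-forms. There are none for $q=n$ either. For $q=n-1$ the space is spanned by the section $\omega$ of $\det\mcG^*$ for which $ds\wedge\omega$ is the standard generator of $\Omega^n_{\PP^n}(n+1)$. Since $g^*\omega=(\det g)\,\omega=-\omega$, the variety $X$ has no forms of positive degree.

\emph{A tensor.} We show that $\omega$ is a regular section of $\rho^*\Omega_X^{n-1}$. It is enough to check this along each prime divisor $E\subset\widetilde W$ whose center in $\PP^n$ is a critical point or lies in the fixed locus. Let $t$ be a local equation of $E$, and let $v$ be its valuation. In affine linear coordinates $y_1,\dots,y_n$ we have, for every $i$ and up to a nonzero constant,
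$$
\omega=\frac{\prod_{j\neq i}y_j}{\partial s/\partial y_i}\ \bigwedge_{j\neq i}\frac{dy_j}{y_j}.
$$
If the center is a critical point, take it as the origin. By nondegeneracy $v(\partial s/\partial y_i)=\min_jv(y_j)\geq1$ for some $i$, and then the coefficient has valuation at least $n-2$. Otherwise choose the coordinates so that three of them vanish on the center. Some $\partial s/\partial y_i$ has valuation zero, and then the coefficient has valuation at least $2$.

In both cases $\omega\in t^2\,\Omega^{n-1}_{\widetilde W}(\log E)$ at the generic point of $E$. There $\rho$ is tamely ramified, of index at most $2$. So $\Omega_{\widetilde W}(\log E)=\rho^*\Omega_X(\log\rho(E))$, and the pullback of an equation of $\rho(E)$ divides $t^2$. Hence $\omega\in\rho^*\Omega^{n-1}_X$.

The invariant section $\omega^{\otimes2}$ therefore descends to a nonzero section of $(\Omega_X^{n-1})^{\otimes2}$. So $X$ has no very free curve.
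\end{proof}

\begin{rem}
Two questions are left open here. We have not constructed an example as in Theorem \ref{thm:example} for $p=2$. We also do not decide whether a smooth projective variety with cyclic Picard group can contain a free curve but no very free curve; see \cite[Remark 5]{ST}.
\end{rem}

\end{document}
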